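# Colouring Graphs Without an Immersion: A Complexity Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every graph $H$, the complexity of Colouring on graphs that do not contain $H$ as an immersion. The problem is polynomial-time solvable if $H$ has maximum degree at most $4$, and NP-complete otherwise. We also prove that, for $k\ge 3$, $k$-Colouring on $K_t$-immersion-free graphs is polynomial-time solvable if $k\ge t-2$, and NP-complete otherwise. Both dichotomies hold for weak and for strong immersions. They rest on a new structure theorem, which finds either an immersion or a reducible substructure in every $k$-edge-connected graph of large treewidth. As further applications, we answer a question of Marx and Wollan on strong immersions, and we show that the Lescure–Meyniel conjecture is decidable for each fixed clique size.

**Keywords:** colouring, immersion, treewidth, complexity dichotomy

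## 1 Introduction

A *$k$-colouring* of a graph gives each vertex a colour from $\{1,\dots,k\}$ so that adjacent vertices get different colours. The problem Colouring asks whether a given graph has a $k$-colouring for a given $k$, and $k$-Colouring is the same problem with $k$ fixed. Already $3$-Colouring is NP-complete, even for planar graphs of maximum degree $4$ [14]. It is therefore natural to forbid a fixed graph $H$ under some containment relation and to ask for which $H$ the problem becomes tractable.

For induced subgraphs, the answer was given by Král', Kratochvíl, Tuza and Woeginger [19]. For minors, Colouring is polynomial-time solvable if $H$ is planar, because the treewidth is then bounded [24], and NP-complete otherwise. For subgraphs, only partial classifications are known [11, 15].

We study immersions. A graph $G$ contains $H$ as an *immersion* if the vertices of $H$ can be mapped to distinct vertices of $G$, and the edges of $H$ to pairwise edge-disjoint paths joining the images of their ends. The immersion is *strong* if no image of a vertex is an inner vertex of one of these paths. We call $G$ *$H$-immersion-free*, or *$H$-strong-immersion-free*, if it has no immersion, or no strong immersion, of $H$. The first class is contained in the second. We address the following question:

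*For which graphs $H$ can $H$-immersion-free graphs be coloured optimally in polynomial time?*

**Known Results.** Lescure and Meyniel [20] conjectured that every graph of chromatic number at least $t$ contains $K_t$ as a strong immersion. Abu-Khzam and Langston [2] made the same conjecture for immersions. On the algorithmic side, Kawarabayashi and Kobayashi [16] gave an approximation algorithm for colouring $K_t$-immersion-free graphs, with additive error linear in $t$.

Exact algorithms for $k$-Colouring are known for some particular graphs $H$ of maximum degree $k+1$.

- If $H=K_{1,k+1}$, then the input has maximum degree at most $k$, and Brooks' Theorem [6] applies.
- If $H$ consists of two vertices joined by $k+1$ parallel edges, then the input has maximum local edge-connectivity at most $k$. This case was solved by Aboulker et al. [1] for $k=3$, and by Stiebitz and Toft [26] for all $k$.

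Aboulker et al. [1] also solved $k$-Colouring for graphs with boundedly many vertices of degree more than $k$. On the negative side, $k$-Colouring is NP-complete for graphs of maximum degree $k+\lceil\sqrt k\rceil-1$, for every $k\ge3$ [12].

The closest structural results concern highly edge-connected graphs. Chudnovsky, Dvořák, Klimošová and Seymour [7] proved that $4$-edge-connected graphs of large treewidth contain any fixed graph of maximum degree $4$ as a strong immersion. Marx and Wollan [22] proved that, for $d\ge 4$, $d$-edge-connected graphs of large tree-cut width contain any fixed graph of maximum degree $d$ as an immersion.

**Our Focus.** When solving $k$-Colouring we may assume that the input is $k$-edge-connected, but not that it is $(k+1)$-edge-connected. The results of [7, 22] therefore do not apply to $3$-Colouring, nor to $k$-Colouring when $H$ has maximum degree $k+1$. For instance, the $K_5$-immersion-free graphs include all cubic graphs and all wheels, so neither their treewidth nor their degree is bounded. We concentrate on these cases.

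**Our Results.** We answer the question in full. To our knowledge, no such classification was known. Each of the next three theorems also holds with "strong-immersion-free" in place of "immersion-free".

**Theorem 1.** *For every graph $H$, Colouring on $H$-immersion-free graphs is polynomial-time solvable if $H$ has maximum degree at most $4$. Otherwise it is NP-complete, even for $k=3$.*

Consequently, Colouring is polynomial-time solvable on every class that is closed under immersions and omits some graph of maximum degree at most $4$. It is NP-hard on all other such classes. For complete graphs we settle every number of colours.

**Theorem 2.** *For $k\ge3$ and $t\ge1$, $k$-Colouring on $K_t$-immersion-free graphs is polynomial-time solvable if $k\ge t-2$, and NP-complete if $k\le t-3$.*

Both dichotomies follow from one statement.

**Theorem 3.** *Let $k\ge3$, and let $H$ be a graph with exactly $b$ vertices of degree at least $k+2$. Then $k$-Colouring on $H$-immersion-free graphs is polynomial-time solvable if $b=0$, and NP-complete if $b\ge\max\{1,k-3\}$.*

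Our algorithm outputs a colouring when one exists. The exponent of its running time depends on neither $k$ nor $H$.

**Methodology.** We remove reducible pieces until a width parameter is bounded. This is a standard scheme, used for forbidden subgraphs in [11]. The work lies in showing that a reducible piece always exists.

Let $G$ be $k$-edge-connected and contain a large wall. Call a vertex *light* if at most $k$ edges separate it from the bulk of the wall, and *heavy* otherwise. The light vertices split into sets with exactly $k$ outgoing edges. Each of these sets constrains a colouring no more than a single vertex or a copy of $K_k$ does. So if the light part of the wall has large treewidth, it is reducible by the list version of Brooks' Theorem.

Otherwise heavy vertices occur all over the wall, and we construct a strong immersion of $H$. As in [17, 22], we route edge-disjoint paths through a clique minor in a line graph. Unlike there, only the heavy vertices are well connected. We obtain the clique minor from the Flat Wall Theorem together with a bound on important cuts. To make the immersion strong, we first pass to a subgraph in which many heavy vertices have degree at most $k+2$.

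**Paper Organisation.** Sections 2 and 3 contain the tools and definitions. We prove the structural results in Section 4 and Theorems 1–3 in Section 5. Section 6 gives further applications, and Section 7 discusses the cases that remain for fixed $k$.

## 2 Preliminaries

Graphs are finite and simple, except that the forbidden graph $H$ may have parallel edges. We write $\Delta(H)$ for its maximum degree. A vertex set is *connected* if it induces a connected graph. For $S\subseteq V(G)$, let $\delta(S)$ be the set of edges with exactly one end in $S$, and let $\operatorname{cut}(S)=|\delta(S)|$. We have

$$\operatorname{cut}(S\cap S')+\operatorname{cut}(S\cup S')\le \operatorname{cut}(S)+\operatorname{cut}(S').\tag{1}$$

A *separation* of $G$ is a pair $(U,U')$ with $U\cup U'=V(G)$ and no edge between $U\setminus U'$ and $U'\setminus U$. Its *order* is $|U\cap U'|$. A *$K_t$-model* consists of $t$ disjoint connected sets, called *branch sets*, every two of which are joined by an edge.

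We use walls as defined in [18]. For $r\ge3$, take the grid on $\{1,\dots,2r\}\times\{1,\dots,r\}$, delete each edge from $(i,j)$ to $(i,j+1)$ with $i+j$ even, and delete the two resulting vertices of degree $1$. This is the *elementary $r$-wall*, and an *$r$-wall* is a subdivision of it. Its *branch vertices* are the vertices of degree $3$. Its *pegs* are the vertices that correspond to the degree-$2$ vertices of the elementary wall.

An $r$-wall has $r$ disjoint horizontal paths, its *rows*, and $r$ disjoint vertical paths, its *columns*. The first and last rows and columns form the *outer cycle*. We use the following facts.

- Every row meets every column. Every branch vertex lies on a row and a column, and a row and a column share at most two branch vertices.
- An $r$-wall has treewidth at least $r$. For $s\ge 3$, any $s$ consecutive rows and $s$ consecutive columns determine an $s$-wall.
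- An $r$-wall contains $r-2$ disjoint paths, each joining a peg to a branch vertex. These are the subdivided edges from $(1,j)$ to $(2,j)$ for $1<j<r$.

We need five results from the literature. All bounds in them are computable.

**Theorem 4 ([24]).** *For every $R\ge3$ there is $w$ such that every graph of treewidth more than $w$ contains an $R$-wall.*

**Theorem 5 (Flat Wall Theorem [18, 25]).** *For all $t\ge1$ and $r\ge3$ there are positive integers $a(t)$ and $\rho(t,r)$ such that, for every graph $G$ with a $\rho(t,r)$-wall $W$, one of the following holds.*

1. *$G$ has a $K_t$-model in which every branch set meets at least $t$ rows of $W$.*
2. *There are a set $A$ of at most $a(t)$ vertices, an $r$-wall $W'\subseteq W-A$ with outer cycle $C$, and a separation $(U,U')$ of $G-A$ such that:*
   - *$V(W')\subseteq U'$ and $U\cap U'\subseteq V(C)$;*
   - *for some choice of the pegs of $W'$, they all lie in $U\cap U'$;*
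   - *$G[U']$ has no cross, that is, no two disjoint paths whose ends lie in $U\cap U'$ and alternate on $C$, and whose inner vertices lie outside $U$.*

In [18] the last condition is stated as follows: $G[U']$ can be drawn in a disc with $U\cap U'$ on the boundary in the order of $C$, after parts cut off by at most three vertices have been replaced by cliques. These replacements preserve the existence of a cross, so our form follows.

**Theorem 6 ([25, Section 5]).** *Let $Z$ be a set of $p$ vertices of a graph, with $p$ even, and fix a $K_t$-model with $t\ge3p/2$. Suppose that no separation $(U,U')$ of order less than $p$ has $Z\subseteq U$ and a branch set inside $U'\setminus U$. Then, for every partition of $Z$ into pairs, there are disjoint paths joining the pairs.*

**Theorem 7 (Important cuts; see [9, Section 8.2]).** *Let $z$ be a vertex, $B$ a vertex set with $z\notin B$, and $p\ge0$. There is a family of at most $4^p$ vertex sets, each disjoint from $B$ and with cut at most $p$, with the following property. Every connected set $S$ with $z\in S$, $S\cap B=\emptyset$ and $\operatorname{cut}(S)\le p$ is contained in a member of the family.*

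**Theorem 8 ([5, 13]).** *Let $J$ be a connected graph with a block that is neither complete nor an odd cycle. If every vertex $v$ has a list of at least $\deg_J(v)$ colours, then $J$ can be coloured from these lists.*

The standard proof of Theorem 8 finds the colouring in polynomial time.

## 3 Frames, Heavy Vertices, Clusters and Clique Expansions

We first make precise what it means to be separated from the bulk of a wall.

**Definition 9 (Frame, small set).** A *frame of order $r$* in $G$ consists of at least $r$ disjoint paths, the *rows*, and at least $r$ disjoint paths, the *columns*, such that every row meets every column. A set $S\subseteq V(G)$ is *small* if $\operatorname{cut}(S)<r$ and $S$ is disjoint from some row.

An $r$-wall gives a frame of order $r$. Given $S$, we call a row or column *uncut* if it has no edge in $\delta(S)$.

**Lemma 10.** *Let $G$ have a frame of order $r$.*

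*(a) If $\operatorname{cut}(S)<r$, then exactly one of $S$ and $V(G)\setminus S$ is small. A small set $S$ avoids all uncut rows and columns, so it meets at most $\operatorname{cut}(S)$ rows and at most $\operatorname{cut}(S)$ columns.*

*(b) A union of small sets whose cuts sum to less than $r$ is small.*

*(c) Let $j$ be the least cut of a small set containing a vertex $v$. If $2j<r$, then the small sets of cut $j$ that contain $v$ are closed under intersection.*

*Proof.* (a) At most $\operatorname{cut}(S)$ rows and at most $\operatorname{cut}(S)$ columns have an edge in $\delta(S)$. So there is an uncut row and an uncut column. Each uncut row or column lies on one side of the cut. Since rows meet columns, they all lie on the same side. Finally, a row disjoint from $S$ is uncut.

(b) Some row is uncut for all of the sets, and by (a) it avoids them all.

(c) Let $S$ and $S'$ be two such sets. By (b) and (1), both $S\cup S'$ and $S\cap S'$ are small. Both contain $v$, so both have cut at least $j$. Now (1) gives equality. ∎

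Suppose that the frame consists of subpaths of the rows and columns of a wall. Consider the branch vertices that lie on a row and a column of the frame. By (a),

$$\text{a small set } S \text{ contains at most } 2\operatorname{cut}(S)^2 \text{ of these branch vertices.}\tag{2}$$

**Definition 11 (Heavy vertex).** Given a frame, a vertex is *$d$-heavy* if it lies in no small set of cut less than $d$. Otherwise it is *$d$-light*.

Let $G_1\subseteq G_2$ both contain the frame. If $S$ is small in $G_2$, then $S\cap V(G_1)$ is small in $G_1$ and its cut is no larger. Hence a vertex that is $d$-heavy in $G_1$ is also $d$-heavy in $G_2$.

Put $c(p)=p(p+1)4^p$.

**Lemma 12.** *Let $G$ have a frame of order more than $c(p)$, where $p\ge1$, and let $z\in V(G)$. There is a small set $T(z,p)$ of cut at most $c(p)$ that contains every connected small set $S$ with $z\in S$ and $\operatorname{cut}(S)\le p$.*

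*Proof.* Fix $p+1$ rows. Every such $S$ avoids one of them. For each of these rows that does not contain $z$, apply Theorem 7 with $B$ its vertex set. We obtain at most $(p+1)4^p$ small sets, each of cut at most $p$. Their union is small by Lemma 10(b), and we take it as $T(z,p)$. ∎

Next we define the substructure that our algorithm removes.

**Definition 13 (Cluster).** The *contact graph* of a family of disjoint non-empty vertex sets has these sets as vertices, with two sets adjacent if an edge of $G$ joins them. The family is a *$k$-cluster* if each set has cut at most $k$, and the contact graph is connected and has treewidth more than $k$.

Our last definition turns edge-disjoint paths into disjoint paths. It describes the line graph of the graph obtained by subdividing every edge once.

**Definition 14 (Clique expansion).** The graph $\widehat G$ has a vertex $(v,e)$ for each vertex $v$ of $G$ and each edge $e$ at $v$. For each $v$, the vertices $(v,e)$ form a clique $K(v)$. For each edge $e=uv$, the vertices $(u,e)$ and $(v,e)$ are adjacent. For $Q\subseteq V(\widehat G)$, let $E_Q$ be the set of edges $e$ such that $(v,e)\in Q$ for some $v$.

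**Observation 15.**

*(a) Disjoint paths in $\widehat G$ project to edge-disjoint walks in $G$.*

*(b) If $u$ and $v$ lie in the same component of $G-E_Q$, then $(K(u)\cup K(v))\setminus Q$ lies in one component of $\widehat G-Q$.*

*(c) For every wall $W$ in $G$, the graph $\widehat G$ contains a subdivision $\widehat W$ of $W$. In it, each vertex $v$ is represented by some $\hat v\in K(v)$, and each edge $uv$ by a path inside $K(u)\cup K(v)$.*

*Proof.* Each edge of $G$ corresponds to exactly one edge between cliques, which gives (a). A path of $G-E_Q$ lifts to a path of $\widehat G-Q$, which gives (b). For (c), let $\hat v=(v,e)$ for some edge $e$ of $W$ at $v$. Join $\hat v$ to $(v,f)$ for each other edge $f$ of $W$ at $v$, and add the edges between cliques that correspond to $E(W)$. ∎

## 4 Walls and Heavy Vertices: Structural Results

We first show that heavy vertices spread over a wall force a strong immersion. No assumption is made on the edge-connectivity of $G$.

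**Theorem 16.** *Let $d\ge4$ and $s\ge3$, and let $H$ satisfy $\Delta(H)\le d$. There is a computable $R>2d$ with the following property. Let $W$ be an $R$-wall in a graph $G$, and suppose that the $d$-light vertices of $W$ induce a subgraph of $W$ of treewidth less than $s$. Then $G$ contains $H$ as a strong immersion.*

*Proof.* We write heavy for $d$-heavy. We may assume that $H$ is $d$-regular: take two copies of $H$ and join corresponding vertices by the required number of parallel edges. Let $h=|V(H)|\ge2$. Then $dh$ is even, and we put

$$p=dh,\qquad t=3p/2,\qquad a=a(t),\qquad q=2a\cdot c(a+3).$$

Choose $r_2>2(a+3)^2+5$ so large that every $r_2$-wall contains more than $2q^2+q$ disjoint $s$-walls avoiding its outer cycle. Put

$$r_1=\rho(t,r_2),\qquad N=d^2\,2^{3r_1^2}+2d^2h\,c(p).$$

Finally, choose $R\ge sN$ with $R-s>\max\{r_1,q,c(p)\}$.

**The frame.** From now on we use the frame of order $R-s$ formed by columns $s+1,\dots,R$ of $W$ and by the parts of all rows between columns $s+1$ and $R$. This does not change which vertices of $G$ are heavy. Indeed, a set of cut less than $d$ leaves one of these columns uncut, and it is small for either frame exactly when it avoids that column.

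**The set $Y_0$ and its tails.** For $1\le i\le N$, consider the $s$-wall on rows $(i-1)s+1,\dots,is$ and columns $1,\dots,s$. It has treewidth at least $s$, so it contains a heavy vertex $y_i$. Let $Y_0=\{y_1,\dots,y_N\}$. This set is disjoint from the frame.

Choose a path from $y_i$ that runs inside its $s$-wall to row $is$ and then follows that row to column $R$. Call it the *tail* of $y_i$. The tails are disjoint, and each contains a row of the frame. A small set contains no whole row, so a tail that starts in a small set $S$ has an edge in $\delta(S)$. Hence, in any subgraph of $G$ containing the frame and the tails of a set $Y'\subseteq Y_0$,

$$|S\cap Y'|\le\operatorname{cut}(S)\quad\text{for every small set } S.\tag{3}$$

**The wall $W_1$ and the set $X$.** Let $W_1$ be the $r_1$-wall on the first $r_1$ rows and the last $r_1$ columns of $W$. It lies in the union of the frame. It has at most $2^{3r_1^2}$ subgraphs of minimum degree at least $2$, since each is a union of subdivided edges. From each such subgraph of treewidth at least $s$, choose a heavy vertex. Let $X$ be the set of chosen vertices.

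Our first claim says that a heavy vertex needs only a few vertices of $Y_0$ to stay heavy. For $D\subseteq Y_0$, write $G_D=G-(Y_0\setminus D)$.

▷ **Claim 16.1.** *For every heavy vertex $v$ of $G$ there is a set $D(v)\subseteq Y_0$ of size at most $d^2$ such that $v$ is a heavy vertex of $G_{D(v)}$.*

*Proof of the claim.* Start with $D=\{v\}\cap Y_0$. Suppose that $v$ is not heavy in $G_D$, and let $j<d$ be the least cut of a small set of $G_D$ containing $v$. By Lemma 10(c), there is a unique minimal such set $S$ of cut $j$. As $v$ is heavy in $G$, some $u\in Y_0\setminus D$ has a neighbour in $S$. Add $u$ to $D$ and repeat.

The value $j$ never decreases. Suppose that it is unchanged by a step, and let $S'$ be the new minimal set. In the old graph, $S'\setminus\{u\}$ is small, contains $v$ and has cut at most $j$. So its cut is exactly $j$, and it contains $S$. Moreover $u\in S'$, since otherwise the edge from $u$ to $S$ would give $S'$ a cut of at least $j+1$.

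Thus the minimal set gains a vertex of $Y_0$ whenever $j$ is unchanged. By (3), at most $j+1$ steps start with value $j$. The process therefore ends with $|D|\le1+d(d+1)/2\le d^2$. ◁

▷ **Claim 16.2.** *There are a set $Y\subseteq Y_0$ with $|Y|\ge h\,c(p)$ and a subgraph $G'$ of $G$ such that:*

- *$G'$ contains the frame and the tails of $Y$;*
- *every vertex of $X\cup Y$ is heavy in $G'$;*
- *every vertex of $Y$ has degree at most $d+1$ in $G'$.*

*Proof of the claim.* Remove from $Y_0$ the sets $D(x)$ for $x\in X$. At least $2d^2h\,c(p)$ vertices remain. On these, draw an arc from $y$ to each other remaining member of $D(y)$. All out-degrees are less than $d^2$, so the underlying graph is $2d^2$-colourable. Let $Y$ be a largest colour class. Then every $x\in X$ is heavy in $G-Y$, and every $y\in Y$ is heavy in $G-(Y\setminus\{y\})$.

For $y\in Y$, choose a minimal set $F_y$ of edges from $y$ to $G-Y$ such that $y$ is heavy in the graph formed by $G-Y$, $y$ and $F_y$. We work in this graph. By minimality, each $e\in F_y$ lies in $\delta(S_e)$ for some small set $S_e$ of cut $d$ that contains $y$. By Lemma 10(c), the intersection $S$ of these sets has cut $d$. Since $F_y\subseteq\delta(S)$, we get $|F_y|\le d$.

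Let $G'$ consist of $G-Y$ together with, for each $y\in Y$, the vertex $y$, the edges of $F_y$ and the first edge of the tail of $y$. It has the three required properties. ◁

For the rest of the proof, cuts and small sets refer to $G'$. Let $L$ be the clique expansion of $G'$, and let $\widehat W_1\subseteq L$ be given by Observation 15(c).

▷ **Claim 16.3.** *$L$ has a $K_t$-model in which every branch set meets at least $t$ rows of $\widehat W_1$.*

*Proof of the claim.* Suppose not. Apply Theorem 5 to $L$ and $\widehat W_1$ to obtain a set $A$, an $r_2$-wall $W'$ with outer cycle $C$, and a separation $(U,U')$ of $L-A$. Let $T$ be the union of the sets $T(z,a+3)$ over the at most $2a$ ends $z$ of edges in $E_A$. By Lemmas 10(b) and 12, the set $T$ is small and $\operatorname{cut}(T)\le q$. We show that

$$\text{if } x\in X \text{ and } \hat x\in V(W')\setminus V(C), \text{ then } x\in T.\tag{4}$$

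As $\hat x\in U'\setminus U$, the clique $K(x)\setminus A$ lies in $U'$. Suppose that $L-A$ has four disjoint paths from this clique to $U\cap U'$. Take them to be minimal, so that they lie in $U'$. Number them by the order of their ends on $C$. Join the first to the third, and the second to the fourth, by edges of the clique. This gives a cross, which is impossible. So, by Menger's Theorem, a set $Q$ of at most three vertices meets every path in $L-A$ from $K(x)\setminus A$ to $U\cap U'$.

Let $S$ be the vertex set of the component of $G'-(E_A\cup E_Q)$ containing $x$. Then $\operatorname{cut}(S)\le a+3$. Suppose that $S$ is not small. Then its complement is small, and by (2) at most $2(a+3)^2$ branch vertices of $W_1$ lie outside $S$. The wall $W'$ contains $r_2-2>2(a+3)^2+3$ disjoint paths from branch vertices to pegs. One of them therefore avoids $Q$ and starts at a vertex $\hat v$ with $v\in S$. By Observation 15(b), it extends to a walk in $L-A-Q$ from $K(x)$ to a peg. The pegs lie in $U\cap U'$, so this contradicts the choice of $Q$.

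Hence $S$ is small. Since $x$ is heavy, $\operatorname{cut}(S)\ge4>|E_Q|$. So $\delta(S)$ contains an edge of $E_A$, and $S$ contains an end $z$ of this edge. As $S$ is connected, $S\subseteq T(z,a+3)\subseteq T$. This proves (4).

Now take more than $2q^2+q$ disjoint $s$-walls in $W'-V(C)$. Each is a subdivision of a subgraph of $W_1$ of minimum degree at least $2$ and treewidth at least $s$. So each contains $\hat x$ for some $x\in X$, and $x\in T$ by (4). Each of these walls is connected. Hence it either uses an edge corresponding to an edge of $\delta(T)$, or has a branch vertex $\hat v$ with $v\in T$. The first happens for at most $q$ of the walls and, by (2), the second for at most $2q^2$. This is a contradiction. ◁

▷ **Claim 16.4.** *There is a set $Y_1\subseteq Y$ of size $h$ such that every small set $S$ with $\operatorname{cut}(S)\le p$ satisfies $\operatorname{cut}(S)\ge d\,|S\cap Y_1|$.*

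*Proof of the claim.* For $y\in Y$, the set $T(y,p)$ contains $y$, because $y$ has degree at most $d+1\le p$ and is not on the frame. By (3), it contains at most $c(p)$ vertices of $Y$. So we can choose $h$ vertices of $Y$ one at a time, each outside the sets $T(y,p)$ of those chosen before. Let $Y_1$ consist of these vertices.

Let $S$ be small with $\operatorname{cut}(S)\le p$. The components of $G'[S]$ are small, and their cuts sum to $\operatorname{cut}(S)$. By the choice of $Y_1$, no component contains two vertices of $Y_1$. A component containing one has cut at least $d$, as that vertex is heavy. ◁

We now build the immersion. For each $y\in Y_1$, enlarge the clique $K(y)$ by $d$ new vertices, the *terminals of $y$*. Let $L^+$ be the resulting graph, and let $Z$ be the set of all $p$ terminals. Observation 15(b) remains true in $L^+$, where terminals contribute nothing to $E_Q$.

We check the hypothesis of Theorem 6 for $Z$ and the model of Claim 16.3. Suppose that $(U,U')$ is a separation of $L^+$ of order less than $p$, with $Z\subseteq U$ and a branch set $B\subseteq U'\setminus U$. Let $Q=U\cap U'$. Let $Y_2$ be the set of vertices in $Y_1$ that have a terminal outside $Q$. Let $S$ be the union of the components of $G'-E_Q$ that meet $Y_2$. Then

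$$p>|Q|\ge\operatorname{cut}(S)+d(h-|Y_2|).$$

By Observation 15(b), $K(v)\subseteq U$ for all $v\in S$. Since $B$ avoids $U$ and meets $t$ rows of $\widehat W_1$, at least $t$ rows of the frame have a vertex outside $S$. As $t>\operatorname{cut}(S)$, one of these rows is uncut, so $S$ is small. Claim 16.4 gives $\operatorname{cut}(S)\ge d|Y_2|$. Hence $|Q|\ge dh=p$, a contradiction.

Identify $V(H)$ with $Y_1$, and pair up the terminals according to the edges of $H$. Theorem 6 gives disjoint paths in $L^+$ joining the pairs. They project to edge-disjoint walks in $G'$, which we shorten to paths. This is an immersion of $H$.

Each $y\in Y_1$ is an end of $d$ of the paths and has degree at most $d+1$ in $G'$. A path through $y$ would need two further edges at $y$. So the immersion is strong. ∎

We can now prove the structure theorem on which the algorithm is based.

**Theorem 17.** *Let $k\ge3$ and $\Delta(H)\le k+1$. There is a computable $R$ such that every $k$-edge-connected $H$-strong-immersion-free graph $G$ with an $R$-wall $W$ has a $k$-cluster. Given $W$, such a cluster can be found in polynomial time.*

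*Proof.* Take $R$ from Theorem 16 with $d=k+1$ and $s=3k^2$, and use the frame of $W$. We write light for $(k+1)$-light.

A vertex is light exactly when it lies in a set of cut at most $k$ that avoids one of the first $k+1$ rows. So minimum-cut computations find all light vertices, and one such set for each of them. Suppose that two of these sets $S$ and $S'$ intersect. Then $\operatorname{cut}(S\cap S')\ge k$, as $G$ is $k$-edge-connected. By (1) we get $\operatorname{cut}(S\cup S')\le k$, and $S\cup S'$ is small by Lemma 10(b). Repeated merging therefore gives a partition $\mathcal P$ of the light vertices into small sets of cut at most $k$.

Suppose that the contact graph of $\mathcal P$ has a tree decomposition of width at most $k$. For $P\in\mathcal P$, let $\partial P$ be the set of vertices of $P\cap V(W)$ that are incident with an edge of $\delta(P)$. Then $|\partial P|\le k$. Replace $P$ by $\partial P$ in every bag, so that bags have size at most $k(k+1)$.

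By (2), the set $P$ contains at most $2k^2$ branch vertices of $W$. Deleting them from $W[P\cap V(W)]$ leaves a forest, so this graph has a tree decomposition of width at most $2k^2+1$. Add $\partial P$ to all of its bags, and attach it to a node whose bag contained $P$. Doing this for every $P$ gives a tree decomposition of the subgraph of $W$ induced by its light vertices. Its width is at most $2k^2+k+1<s$. By Theorem 16, $G$ contains $H$ as a strong immersion, a contradiction.

Hence some component of the contact graph has treewidth more than $k$, and this component is a $k$-cluster. We find it with Bodlaender's algorithm [4]. ∎

## 5 The Algorithms

We first show that small edge cuts and clusters are reducible. The next lemma is the classical argument for edge cuts in critical graphs; see [26] for its history.

**Lemma 18.** *Let $P$ and $Q$ be disjoint vertex sets, with given $k$-colourings of $G[P]$ and $G[Q]$. Let $F$ be the set of edges between $P$ and $Q$, and suppose that $|F|\le k$. Then the colours on $P$ can be permuted to give a $k$-colouring of $G[P\cup Q]$, unless $|F|=k$ and the ends of $F$ have a single colour on one side and $k$ distinct colours on the other.*

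*Proof.* Take $K_{k,k}$, with one side for the colours on $P$ and one for the colours on $Q$. For each edge of $F$, delete the edge joining the colours of its ends. A perfect matching in the remaining graph gives the required permutation. If there is none, then by Hall's Theorem the deleted edges contain $K_{i,k+1-i}$ for some $1\le i\le k$. Since $i(k+1-i)\le|F|\le k$, we have $|F|=k$ and $i\in\{1,k\}$. ∎

**Lemma 19.** *Let $k\ge 3$ and let $\mathcal P$ be a $k$-cluster in $G$. From a $k$-colouring of $G-\bigcup\mathcal P$ and $k$-colourings of $G[P]$ for all $P\in\mathcal P$, we can compute a $k$-colouring of $G$ in polynomial time.*

*Proof.* Let $P\in\mathcal P$ have cut exactly $k$. Call $P$ *monochromatic* if the ends of $\delta(P)$ in $P$ all have the same colour, and *rainbow* if they have $k$ distinct colours. Call all other members of $\mathcal P$ *free*.

Suppose first that some member is free. As the contact graph is connected, we can order $\mathcal P$ so that this member comes last and every other member has a later neighbour. Add the members to $G-\bigcup\mathcal P$ in this order, using Lemma 18. The exception never occurs, since each member is either free or joined to the coloured part by at most $k-1$ edges.

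Now suppose that no member is free. Replace each monochromatic member by a single vertex. Replace each rainbow member $P$ by a clique on the $k$ ends of $\delta(P)$ in $P$. Keep the edges leaving the members, and merge parallel edges. Let $J$ be the graph induced by the new vertices. Each of them has at most $k$ neighbours in total.

The graph $J$ is connected and has the contact graph as a minor, so its treewidth exceeds $k$. Odd cycles and complete graphs of degree at most $k$ have treewidth at most $k$. Hence some block of $J$ is of neither kind. Give each vertex $v$ of $J$ the list of colours not used on its neighbours outside $J$. This list has at least $\deg_J(v)$ colours, so Theorem 8 extends the colouring to $J$.

Finally, permute the colours on each member $P$ so that the ends of $\delta(P)$ in $P$ get the colours of the corresponding vertices of $J$. This is possible for both kinds of member, and it gives a $k$-colouring of $G$. ∎

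**Theorem 20.** *Let $k\ge3$ and $\Delta(H)\le k+1$. Given an $n$-vertex $H$-strong-immersion-free graph $G$, we can find a $k$-colouring of $G$, or decide that none exists, in time $f(k,H)\,n^{O(1)}$ for some computable function $f$.*

*Proof.* Take $R$ from Theorem 17, and then $w$ from Theorem 4. The algorithm applies the first of the following steps that is possible.

1. If $G$ has treewidth at most $w$, solve the problem by dynamic programming [3, 4].
2. If some non-empty set $S\subsetneq V(G)$ has cut less than $k$, recurse on $G[S]$ and $G-S$. Combine the colourings by Lemma 18.
3. Otherwise, find an $R$-wall, and then a $k$-cluster $\mathcal P$ by Theorem 17. Recurse on each $G[P]$ with $P\in\mathcal P$, and on $G-\bigcup\mathcal P$ if it is non-empty. Combine the colourings by Lemma 19.

All recursive calls are on subgraphs of $G$, which are again $H$-strong-immersion-free. If one of them has no $k$-colouring, then neither does $G$, and we stop. So the algorithm is correct.

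To find the wall in Step 3, delete edges one at a time until the treewidth is at most $w+1$, testing this with [4]. The treewidth is then exactly $w+1$, so an $R$-wall is still present. Being a subdivision of a fixed graph is expressible in monadic second-order logic, so we can find the wall using [3].

Steps 2 and 3 partition the vertex set into at least two non-empty parts. Hence there are fewer than $2n$ calls. Each runs polynomially many cut, matching, list-colouring and bounded-treewidth computations, with exponents independent of $k$ and $H$. ∎

We now prove the results of Section 1. In each case the algorithm works for the $H$-strong-immersion-free graphs, and hardness holds for the smaller class of $H$-immersion-free graphs. So both versions follow.

*Proof of Theorem 3.* If $b=0$, apply Theorem 20. Now let $b\ge\max\{1,k-3\}$. An immersion maps each vertex of $H$ to a vertex of at least the same degree. So a graph with fewer than $b$ vertices of degree at least $k+2$ is $H$-immersion-free.

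For $k=3$, this includes all graphs of maximum degree at most $4$, on which $3$-Colouring is NP-complete [14]. For $k\ge4$, we reduce from $4$-Colouring on graphs of maximum degree at most $5$, which is NP-complete [12]. Given such a graph, add a clique of $k-4$ new vertices adjacent to all old vertices. The new graph is $k$-colourable exactly when the old one is $4$-colourable. The old vertices now have degree at most $k+1$, and $k-4<b$. So the new graph is $H$-immersion-free. ∎

*Proof of Theorem 1.* If $\Delta(H)\ge5$, apply Theorem 3 with $k=3$. Let $\Delta(H)\le4$. An $H$-strong-immersion-free graph contains no subdivision of $H$. By a theorem of Mader [21], its degeneracy is therefore less than some constant $k_0(H)$. For $k\ge k_0(H)$ we colour greedily, and for $k\le2$ the problem is polynomial-time solvable on all graphs. Theorem 20 covers the finitely many remaining values of $k$. ∎

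*Proof of Theorem 2.* Apply Theorem 3 with $H=K_t$. If $k\ge t-2$, then $b=0$. If $k\le t-3$, then $b=t\ge k+3$. ∎

## 6 Wider Applicability of Our Techniques

Our structural results also have consequences outside the complexity classification. A graph is *$(k+1)$-critical* if it is not $k$-colourable but all of its proper induced subgraphs are.

**Theorem 21.** *Let $k\ge3$ and $\Delta(H)\le k+1$. There is a computable $w$ such that every $(k+1)$-critical graph of treewidth more than $w$ contains $H$ as a strong immersion.*

*Proof.* By Lemmas 18 and 19, a $(k+1)$-critical graph is $k$-edge-connected and has no $k$-cluster. Now apply Theorems 4 and 17. ∎

In particular, for $t\ge4$, every $t$-critical graph of large treewidth contains $K_{t+1}$ as a strong immersion. This clique has one more vertex than the conjectures of [2, 20] ask for.

**Corollary 22.** *There is an algorithm that, given $t\ge4$, decides whether every graph of chromatic number at least $t$ contains $K_t$ as a strong immersion. The same holds for immersions.*

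*Proof.* If there is a counterexample, then there is a $t$-critical one. By Theorem 21, its treewidth is at most a computable bound $w$. Being a counterexample is expressible in monadic second-order logic with edge-set quantifiers. Satisfiability of such sentences on graphs of treewidth at most $w$ is decidable [8]. ∎

For immersions that need not be strong, the treewidth bound used in this proof can also be obtained from [22] when $t\ge5$.

Marx and Wollan [22, Section 1] left open whether their theorem extends to strong immersions in simple graphs. Dvořák and Klimošová [10] proved this for $d=4$. Theorem 16 gives the general case. We refer to [27] for the definition of tree-cut width.

**Theorem 23.** *Let $d\ge4$ and $\Delta(H)\le d$. The simple $d$-edge-connected $H$-strong-immersion-free graphs have bounded tree-cut width.*

*Proof.* In a $d$-edge-connected graph, every vertex is $d$-heavy with respect to every wall. So Theorem 16, with $s=3$, and Theorem 4 bound the treewidth. By [10, Corollary 3], simple $d$-edge-connected $H$-strong-immersion-free graphs also have bounded maximum degree. Bounded treewidth and bounded maximum degree together imply bounded tree-cut width [27]. ∎

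## 7 Conclusions

We classified Colouring on $H$-immersion-free and on $H$-strong-immersion-free graphs for every graph $H$. For a fixed number of colours, Theorem 3 gives a complete classification when $k\in\{3,4\}$. It also does so for every $k$ when $H$ is a regular simple graph.

The cases that remain for fixed $k$ are those in which $k\ge5$ and $H$ has between $1$ and $k-4$ vertices of degree at least $k+2$. Here the maximum degree of $H$ does not determine the answer, unless $\mathsf P=\mathsf{NP}$. For large $k$, the case $H=K_{1,k+2}$ is polynomial-time solvable by a theorem of Molloy and Reed [23], whereas $H=K_{k+3}$ is NP-complete. The remaining cases also include $k=5$ and $H=K_{1,7}$. This is $5$-Colouring on graphs of maximum degree at most $6$, which to our knowledge is open.

Finally, our function $f$ grows very quickly, and we did not try to optimise it. We ask whether the treewidth bound in Theorem 21 can be made polynomial in $|V(H)|$ for each fixed $k$.

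## References

1. P. Aboulker, N. Brettell, F. Havet, D. Marx and N. Trotignon. Coloring graphs with constraints on connectivity. *J. Graph Theory* 85, 2017.
2. F. N. Abu-Khzam and M. A. Langston. Graph coloring and the immersion order. *Proc. COCOON 2003*, LNCS 2697.
3. S. Arnborg, J. Lagergren and D. Seese. Easy problems for tree-decomposable graphs. *J. Algorithms* 12, 1991.
4. H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25, 1996.
5. O. V. Borodin. Criterion of chromaticity of a degree prescription (in Russian). *Abstracts of the IV All-Union Conference on Theoretical Cybernetics*, 1977.
6. R. L. Brooks. On colouring the nodes of a network. *Proc. Cambridge Philos. Soc.* 37, 1941.
7. M. Chudnovsky, Z. Dvořák, T. Klimošová and P. Seymour. Immersion in four-edge-connected graphs. *J. Combin. Theory Ser. B* 116, 2016.
8. B. Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. *Inform. and Comput.* 85, 1990.
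9. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
10. Z. Dvořák and T. Klimošová. Strong immersions and maximum degree. *SIAM J. Discrete Math.* 28, 2014.
11. T. Eagling-Vose, J. Jooken, F. Lucke, B. Martin and D. Paulusma. Colouring graphs without a subdivided H-graph: a full complexity classification. arXiv:2512.09859, 2025.
12. T. Emden-Weinert, S. Hougardy and B. Kreuter. Uniquely colourable graphs and the hardness of colouring graphs of large girth. *Combin. Probab. Comput.* 7, 1998.
13. P. Erdős, A. L. Rubin and H. Taylor. Choosability in graphs. *Congr. Numer.* 26, 1980.
14. M. R. Garey, D. S. Johnson and L. Stockmeyer. Some simplified NP-complete graph problems. *Theoret. Comput. Sci.* 1, 1976.
15. P. A. Golovach, D. Paulusma and B. Ries. Coloring graphs characterized by a forbidden subgraph. *Discrete Appl. Math.* 180, 2015.
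16. K. Kawarabayashi and Y. Kobayashi. List-coloring graphs without subdivisions and without immersions. *Proc. SODA 2012*.
17. K. Kawarabayashi and Y. Kobayashi. The edge-disjoint paths problem in Eulerian graphs and 4-edge-connected graphs. *Combinatorica* 35, 2015.
18. K. Kawarabayashi, R. Thomas and P. Wollan. A new proof of the flat wall theorem. *J. Combin. Theory Ser. B* 129, 2018.
19. D. Král', J. Kratochvíl, Zs. Tuza and G. J. Woeginger. Complexity of coloring graphs without forbidden induced subgraphs. *Proc. WG 2001*, LNCS 2204.
20. F. Lescure and H. Meyniel. On a problem upon configurations contained in graphs with given chromatic number. *Ann. Discrete Math.* 41, 1989.
21. W. Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. *Math. Ann.* 174, 1967.
22. D. Marx and P. Wollan. Immersions in highly edge connected graphs. *SIAM J. Discrete Math.* 28, 2014.
23. M. Molloy and B. Reed. Colouring graphs when the number of colours is almost the maximum degree. *J. Combin. Theory Ser. B* 109, 2014.
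24. N. Robertson and P. D. Seymour. Graph minors V: Excluding a planar graph. *J. Combin. Theory Ser. B* 41, 1986.
25. N. Robertson and P. D. Seymour. Graph minors XIII: The disjoint paths problem. *J. Combin. Theory Ser. B* 63, 1995.
26. M. Stiebitz and B. Toft. A Brooks type theorem for the maximum local edge connectivity. *Electron. J. Combin.* 25, 2018.
27. P. Wollan. The structure of graphs not admitting a fixed immersion. *J. Combin. Theory Ser. B* 110, 2015.
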